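\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf 1}
\newcommand{\db}{\bar\partial}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diag}{diag}
\title{Inverse scattering transform for the Tzitz\'eica equation without boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Cauchy problem for the Tzitz\'eica equation in light-cone coordinates is treated for arbitrary real data in $H^1_{\loc}$. Nothing is assumed at infinity, either for the datum or for the solution. A bounded reflection coefficient is constructed from the Weyl solution of the $3\times3$ spectral problem. We prove that a solution exists up to time $T$ if and only if a Fourier transform of this coefficient is locally square integrable up to $T$. The solution is unique, and it is reconstructed from a scalar Fredholm equation whose solvability requires no spectral hypothesis. Finally, the lifespan is computed for several classes of data.
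\end{abstract}

\section{Introduction}
The inverse scattering transform usually applies to solutions whose behavior at infinity is prescribed for all times. For second order spectral problems, Weyl functions allow this requirement to be weakened \cite{Ryb,Sak1,Sak2}. For $3\times3$ problems the standard theory \cite{BC} relies on decay at both ends of the line.

Here we consider the real Cauchy problem for the Tzitz\'eica equation
\begin{equation}\label{tz}
u_{xt}=e^u-e^{-2u},\qquad u(x,0)=u_0(x).
\end{equation}
Let $I=[0,\infty)$ or $I=\mathbb R$, and let $u_0\in H^1_{\loc}(I)$. By a solution on $I\times[0,T)$ we mean a real continuous function with $u(0,\cdot)\in H^1_{\loc}[0,T)$ and
\begin{equation}\label{int}
u(x,t)=u_0(x)+u(0,t)-u_0(0)+\int_0^x\!\!\int_0^t\big(e^u-e^{-2u}\big).
\end{equation}
Every classical solution is included. Equation \eqref{tz} describes indefinite affine spheres \cite{RS} and is a reduction of the periodic Toda lattice \cite{Mik}. A linear change of variables gives its laboratory form $u_{tt}-u_{xx}=e^{-2u}-e^u$.

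Special solutions have been obtained by B\"acklund transformations \cite{CMG} and by dressing \cite{BCG}. Wang and Zhu \cite{WZ} formulated a Riemann--Hilbert (RH) problem for \eqref{tz}, assuming that a solution exists and decays for all $t$. In laboratory coordinates, Huang, Wang and Zhu \cite{HWZ} obtained an RH representation and long-time asymptotics for real Schwartz solutions, assuming the absence of discrete spectrum. Tian and Tong \cite{TT} treated complex data with Schwartz tails and finitely many simple poles. These works do not decide for which data \eqref{tz} is solvable. The question is not a formality: the line $t=0$ is characteristic, and some smooth bounded data admit no solution for any positive time.

We answer this question for all real data. With $u_0$ we associate a bounded holomorphic function $r(k)$ in the sector $|\arg k|<\pi/3$, and the tempered distribution
\begin{equation}\label{A}
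\mathcal A(t)=\int_0^\infty r\big(e^{\pi i/3}/\xi\big)\,e^{-i\sqrt3\,t\xi}\,d\xi .
\end{equation}
Our main result, Theorem~\ref{main}, says that the lifespan of \eqref{tz} is exactly
\begin{equation}\label{life}
T_*=\sup\{T:\ \mathcal A\in L^2_{\loc}(-\infty,T)\}.
\end{equation}
Up to that time the solution is unique among all real solutions, and it is given by a linear Fredholm equation with explicit dependence on $x$ and $t$. Complex solutions are not considered.

Several ideas come from earlier work. The use of Weyl functions in a semi-strip, and the idea that they link the data on the two axes, are due to Sakhnovich \cite{Sak1,Sak2}. For the sine-Gordon equation in light-cone coordinates see also \cite{KN,Kar}. The distribution $\mathcal A$ is an analogue of Krein's accelerant and of Simon's $A$-function \cite{Sim}; the corresponding characterization of Dirac systems with $L^2_{\loc}$ potentials is in \cite{Sak3}. Lemma~\ref{BM} follows Bennewitz's method \cite{Ben}. Identity \eqref{fe} corresponds to a relation for the cubic string \cite{LS}, and we use $\db$-dressing \cite{ZM}. The main step is a vanishing lemma which allows $|r|=1$ on the contour. It extends to this degenerate case the winding number argument known for $\mathbb R$-linear conjugation problems \cite{LGM}.

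Section 2 contains the direct problem. Section 3 proves uniqueness and the bound $T\le T_*$. Section 4 solves the inverse problem, and Section 5 gives some explicit lifespans. Elementary facts on the Goursat problem are collected in the appendix.

\section{Spectral analysis}
\subsection{Preliminaries: Lax pair, symmetries}
Put $\alpha=e^{2\pi i/3}$, $\beta=e^{\pi i/3}$, $\one=(1,1,1)^T$ and
\[
S=\{|\arg k|<\pi/3\},\qquad \Delta=\{0<\arg k<\pi/3\}.
\]
For a function $h$ we write $h^*(k)=\overline{h(\bar k)}$ and $h^\sharp(k)=\overline{h(1/\bar k)}$. Indices are taken modulo $3$.

It is convenient to embed \eqref{tz} in the Toda system
\begin{equation}\label{toda}
q_{j,xt}=e^{q_j-q_{j+1}}-e^{q_{j-1}-q_j},\qquad q_1+q_2+q_3=0,
\end{equation}
whose solutions are understood as in \eqref{int}. The system is invariant under $q\mapsto q^\flat=(-q_2,-q_1,-q_3)$. The fixed points are $q=(-u,u,0)$ with $u$ a solution of \eqref{tz}. The Lax pair is
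\begin{equation}\label{lax}
\psi_{j,x}=q_{j,x}\psi_j-k\psi_{j-1},\qquad
\psi_{j,t}=-k^{-1}e^{q_j-q_{j+1}}\psi_{j+1}.
\end{equation}
For $q=(-u,u,0)$ and $k=-\nu$ this is the pair used in \cite{WZ}. It is compatible for all solutions in our class. Indeed, after $\psi_j$ is divided by $e^{q_j(x,0)}$, the coefficients and the derivatives entering the zero curvature condition are continuous.

Let $(P\psi)_j=\psi_{j-1}$, let $J$ interchange the first two components, and let $\Lambda=\diag(\alpha^{-1},\alpha^{-2},1)$. Both halves of \eqref{lax} reduce to
\begin{equation}\label{sp}
\psi'=(D(s)-kP)\psi,
\end{equation}
where $D\in L^2_{\loc}$ is real, diagonal and traceless. The first half is \eqref{sp} with $D=\diag(q_{j,x})$. If $\psi$ solves the second half, then
\begin{equation}\label{vert}
\tilde\psi=J\diag(e^{-q_j})\,\psi
\end{equation}
solves \eqref{sp} in the variable $t$, with $D=-\diag(q_{2,t},q_{1,t},q_{3,t})$ and with $1/k$ in place of $k$.

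Let $X(s,k)$ be the fundamental matrix of \eqref{sp} with $X(0,k)=I$. It is entire in $k$, has determinant one, and satisfies
\begin{equation}\label{sym}
X^*=X,\qquad X(s,k)=\Lambda X(s,\alpha k)\Lambda^{-1}.
\end{equation}
If $D=\diag(-w,w,0)$, then $DJ=-JD$ and $P^TJ=JP$, so that
\begin{equation}\label{adj}
X(s,k)^TJX(s,-k)=J .
\end{equation}

\subsection{Asymptotic behavior of the eigenfunctions}
\begin{lemma}\label{est}
Fix $\ell>0$. For $0\le s\le\ell$ and all $k$,
\[
\|X(s,k)^{\pm1}\|\le C\exp\big(s\max_i\Re(\mp\alpha^ik)\big).
\]
As $k\to\infty$ in $\bar S$,
\[
e^{-k\ell}X(\ell,k)^{-1}\one-\one\to0,\qquad e^{-k\ell}\one^TX(\ell,k)^{-1}-\one^T\to0 .
\]
The first difference is square integrable on the ray $k=\beta\xi$, $\xi>0$.
\end{lemma}
\begin{proof}
The matrix $P$ is normal with eigenvalues $\alpha^i$, so the first claim follows from Gronwall's inequality. The function $\mu(s)=e^{k(s-\ell)}X(s)X(\ell)^{-1}\one$ satisfies
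\[
\mu(s)=\one-\int_s^\ell e^{k(P-1)(y-s)}D(y)\mu(y)\,dy ,
\]
and the exponential has norm at most one for $k\in\bar S$. The vector $D\one$ is orthogonal to $\one$. Hence the first iterate consists of Laplace transforms of the entries of $D$ at the points $(1-\alpha^{\pm1})k$ of the closed right half-plane. Uniformly in $s$, it tends to zero as $k\to\infty$ and is bounded in $L^2$ on the ray. Gronwall's inequality transfers both properties to $\mu-\one$. The row vector is treated in the same way.
\end{proof}

Let $\mathcal C$ be the set of $v\in\mathbb C^3$ whose entries lie in a common closed sector of opening $2\pi/3$ with vertex $0$. This set is closed and contains the nonnegative vectors. It is invariant under complex scalars, permutations and positive diagonal matrices. On $\mathcal C$ we have $|\one^Tv|\ge\frac12\sum|v_j|$. Writing $\one^Tv=(\one^TX^{-1})(Xv)$ and using Lemma~\ref{est}, we obtain for large $k\in\bar S$
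\begin{equation}\label{dec}
X(\ell,k)v\in\mathcal C\quad\Longrightarrow\quad |X(\ell,k)v|\le Ce^{-\ell\Re k}\,|\one^Tv| .
\end{equation}

\begin{lemma}\label{BM}
Let $X,\tilde X$ correspond to potentials $D,\tilde D$. Suppose that for large $k>0$ there are real unit vectors $v(k)$ such that $X(\ell,k)v$ and $\tilde X(\ell,k)v$ are $O(e^{-\ell k})$. Then $D=\tilde D$ on $[0,\ell]$.
\end{lemma}
\begin{proof}
Fix $s\le\ell$ and evaluate $X,\tilde X$ at $s$. Lemma~\ref{est} on $[s,\ell]$ shows that $Xv$ and $\tilde Xv$ are $O(e^{-sk})$. Moreover $X,\tilde X=O(e^{sk/2})$ and $X^{-1}=O(e^{sk})$. For a real unit vector $e$,
\[
(X^{-1}e)\times v=X^T(e\times Xv)=O(e^{-sk/2}).
\]
Thus $X^{-1}e=O(e^{sk})\,v+O(e^{-sk/2})$, and $B=\tilde XX^{-1}$ is bounded for $k>0$. By \eqref{sym}, $B$ is bounded on the three rays $\alpha^i\mathbb R_+$. It is entire of exponential type, so it does not depend on $k$, by the Phragm\'en--Lindel\"of and Liouville theorems.

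Taking $k=0$ shows that $B(s)$ is positive diagonal with determinant one. The terms of order $k$ in $B'+B(D-kP)=(\tilde D-kP)B$ give $BP=PB$. Hence $B=I$ and $D=\tilde D$.
\end{proof}

\subsection{Analyticity of the Weyl solution}
\begin{lemma}\label{cone}
The vector $v=X(\ell,k)^{-1}\one$ belongs to $\mathcal C$ for $k\in S$. For $k\in\Delta$ it satisfies $|\sum\alpha^{-j}v_j|\le|\sum v_j|$.
\end{lemma}
\begin{proof}
Let $\varphi=\arg k\in(0,\pi/3)$ and let $\psi$ solve \eqref{sp} with $\psi(\ell)=\one$. The functions $b_j=\Im(k\psi_{j-1}\bar\psi_j)$ are positive at $s=\ell$, and
\[
b_j'=(D_{j-1}+D_j)b_j-\Im(k^2\psi_{j-2}\bar\psi_j).
\]
As long as all $b_j$ are positive, the angles $a_j=\arg(k\psi_{j-1}/\psi_j)\in(0,\pi)$ have sum $3\varphi$, by continuity. Then $0<a_{j-1}+a_j<\pi$, and the last imaginary part is positive. Therefore no $b_j$ can reach zero as $s$ decreases.

The differences $\delta_j=a_j-\varphi$ between the arguments of $v_{j-1}$ and $v_j$ lie in $(-\varphi,2\varphi)$ and have sum zero. Hence $v\in\mathcal C$, and
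\[
\Big|\sum v_j\Big|^2-\Big|\sum\alpha^{-j}v_j\Big|^2=2\sqrt3\sum|v_{j-1}v_j|\cos\Big(\delta_j-\frac\pi6\Big)\ge0 .
\]
The remaining $k\in S$ are covered by conjugation and continuity.
\end{proof}

For the rest of this subsection, $D=\diag(-u_0',u_0',0)$ with $u_0\in H^1_{\loc}[0,\infty)$ real.

\begin{lemma}\label{weyl}
For $k>0$, the solutions of \eqref{sp} that are nonnegative on $[0,\infty)$ span a space of dimension one. The limit
\[
m(k)=\lim_{\ell\to\infty}\frac{3X(\ell,k)^{-1}\one}{\one^TX(\ell,k)^{-1}\one}
\]
exists locally uniformly in $S$, and $X(s,k)m(k)\in\mathcal C$ for all $s\ge0$. For $k>0$, $X(s,k)m(k)$ is nonnegative.
\end{lemma}
\begin{proof}
Let $k>0$. The vector $\phi=(e^{u_0}\psi_1,e^{-u_0}\psi_2,\psi_3)$ satisfies
\begin{equation}\label{string}
\phi_1'=-ke^{u_0}\phi_3,\qquad \phi_2'=-ke^{-2u_0}\phi_1,\qquad \phi_3'=-ke^{u_0}\phi_2 .
\end{equation}
A nonnegative solution decreases and has a limit at infinity. If $\int^\infty e^{u_0}=\infty$, then $\phi_2(\infty)=\phi_3(\infty)=0$.

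Otherwise put $b(x)=\int_x^\infty e^{u_0}$. We have $1=(e^{-2u_0}b)^{1/3}(e^{u_0}b^{-1/2})^{2/3}$, and $e^{u_0}b^{-1/2}$ is integrable. H\"older's inequality therefore gives $\int^\infty e^{-2u_0}b=\infty$. Since $\phi_1\ge\phi_1(\infty)+k\phi_3(\infty)b$ and $e^{-2u_0}\phi_1$ is integrable, we get $\phi_1(\infty)=\phi_3(\infty)=0$.

In either case $Q(\phi)=2\phi_1\phi_2-\phi_3^2$ tends to zero on the whole real span of the nonnegative solutions. As $Q'=-2ke^{-2u_0}\phi_1^2$, the form $Q(\phi(0))$ is positive definite on this span. Its signature is $(+,-,-)$, so the span has dimension at most one.

By Lemma~\ref{cone}, the quotients defining $m$ are holomorphic and uniformly bounded in $S$. For $k>0$, equation \eqref{sp} preserves nonnegativity as $s$ decreases. Hence every limit point generates a nonnegative solution, and the quotients converge for $k>0$. Vitali's theorem gives convergence in $S$. Finally, Lemma~\ref{cone} on $[s,\ell]$ gives $X(s,k)m(k)\in\mathcal C$.
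\end{proof}

We call $m$ the Weyl vector and define the reflection coefficient by
\begin{equation}\label{r}
r(k)=\frac13\sum_j\alpha^{-j}m_j(k),\qquad\text{so that}\qquad m=\one+r^*\Lambda\one+r\Lambda^{-1}\one .
\end{equation}
It is holomorphic and bounded in $S$, and $|r|\le1$ in $\Delta$.

For $k\in\Delta$ we have $k/\beta=-\alpha k\in S$. By \eqref{sym} and \eqref{adj},
\[
\big(X(\ell,k)^{-1}\one\big)^TJ\Lambda X(\ell,k/\beta)^{-1}\one=\one^TJ\Lambda\one=0 .
\]
Letting $\ell\to\infty$ and using $(\Lambda^i\one)^TJ\Lambda^j\one=3\delta_{ij}$, we find
\begin{equation}\label{fe}
r(k/\beta)+r^*(k)+r(k)\,r^*(k/\beta)=0,\qquad k\in\Delta .
\end{equation}

\subsection{Fourier transform of the reflection coefficient}
A bounded holomorphic function $h$ in $S$ has boundary values almost everywhere. Define the distribution $\hat h$ and the number $L(h)$ by
\[
\hat h(s)=\int_0^\infty h(\beta\xi)e^{i\sqrt3\,s\xi}\,d\xi,\qquad
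L(h)=\sup\{\ell:\ \hat h\in L^2_{\loc}(-\infty,\ell)\}.
\]
Rotating the contour to the positive $k$-axis shows that $\hat h$ is smooth and $O(1/|s|)$ for $s<0$. Thus $L(h)\ge0$. The distribution \eqref{A} is the complex conjugate of $\widehat{r^\sharp}$, so $T_*=L(r^\sharp)$.

\begin{lemma}\label{reg}
Let $D$ be any potential in \eqref{sp}. Let $v(k)$ be holomorphic and bounded in $S$, with $\one^Tv=3$ and $X(\ell,k)v(k)\in\mathcal C$. Then $h=\frac13\sum\alpha^{-j}v_j$ satisfies $L(h)\ge\ell$. In particular, $L(r)=\infty$.
\end{lemma}
\begin{proof}
Let $w=X(\ell,k)^{-1}\one$ and $h_0=\sum\alpha^{-j}w_j/\sum w_j$. By Lemma~\ref{est}, $h_0(\beta\xi)\in L^2(K,\infty)$ for large $K$. The function $(h-h_0)\one^Tw$ is a fixed linear combination of the entries of
\[
v\times w=X(\ell,k)^T\big(X(\ell,k)v\times\one\big).
\]
For large $k\in\Delta$, Lemma~\ref{est} and \eqref{dec} give $|h-h_0|\le C|e^{-(2+\alpha)\ell k}|$. Since $(2+\alpha)\beta=i\sqrt3$, it follows that
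\[
\hat h(s)=\text{(an $L^2$ function)}+\int_K^\infty b(\beta\xi)e^{i\sqrt3(s-\ell)\xi}\,d\xi ,
\]
where $b$ is bounded and holomorphic in $\Delta\cap\{|k|>K\}$. By rotation of the contour, the integral is smooth for $s<\ell$.
\end{proof}

For $k\in\Delta$, let $d(k)=|k|\sin(\pi/3-\arg k)$ be the distance to the ray $\beta\mathbb R_+$.

\begin{lemma}\label{split}
If $0<\ell'<L(h)$, then $h=h_1+h_2$ in $\Delta$, where $h_1,h_2$ are holomorphic and:
\begin{itemize}
\item[(i)] $|h_2(k)|\le Ce^{-\sqrt3\,\ell'd(k)}$ for $d(k)\ge1$;
\item[(ii)] $h_1(k)\to0$ as $k\to\infty$ in each half-strip $1\le d\le d_0$, and $h_1$ is bounded in $L^2$ on the half-lines $d=c$, $1\le c\le2$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $F(\xi)=h(\beta\xi)$ for $\xi>0$ and $F(\xi)=0$ for $\xi<0$. Write $F=F_1+F_2$, where $F_1\in L^2$ has Fourier transform $\hat h\,1_{(-\infty,\ell')}$. Let $\mathcal P$ denote the Poisson integral in the half-plane $\Im(k/\beta)<0$, which contains $\Delta$.

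The function $F_2\in L^\infty+L^2$ has spectrum in $[\ell',\infty)$. Hence $h_2=\mathcal PF_2$ is holomorphic and satisfies (i). The function $h-\mathcal PF$ is bounded and harmonic in $\Delta$, with zero boundary values almost everywhere on $\beta\mathbb R_+$. It is therefore $O(\pi/3-\arg k)=O(d/|k|)$. Thus $h_1=(h-\mathcal PF)+\mathcal PF_1$ satisfies (ii).
\end{proof}

\section{Time evolution}
From now on $u_0(0)=0$. This normalization is removed in Section 5.

\begin{theorem}\label{uniq}
System \eqref{toda} has at most one solution on $[0,\infty)\times[0,T)$ with $q(x,0)=(-u_0,u_0,0)$. If there is one, then it has the form $(-u,u,0)$, and $T\le T_*$.
\end{theorem}
\begin{proof}
Fix $\tau<T$ and $k>0$. The solution of \eqref{lax} equal to $\one$ at $(\ell,\tau)$ is nonnegative on $[0,\ell]\times[0,\tau]$. We normalize it at the origin and let $\ell\to\infty$ along a subsequence. The limit is a nonzero solution which is nonnegative on $[0,\infty)\times[0,\tau]$. By Lemma~\ref{weyl}, its value at the origin is a multiple of $m(k)$. Thus the solution $\psi$ with $\psi(0,0,k)=m(k)$ is nonnegative everywhere for $k>0$.

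On the axis $x=0$, the function \eqref{vert} solves \eqref{sp} with parameter $z=1/k$. Its initial value $Jm(1/z)$ depends only on $u_0$. By \eqref{dec}, its value at $\tau$ is $O(e^{-\tau z})$ as $z\to+\infty$. Lemma~\ref{BM} now shows that $q_t(0,\cdot)$ is determined by $u_0$. So $q$ is unique, by Lemma~\ref{goursat}(i). Since $q^\flat$ has the same initial value, $q=q^\flat=(-u,u,0)$.

For $k>0$, Lemma~\ref{weyl} shows that $\psi(0,\tau,k)$ is parallel to the Weyl vector of $u(\cdot,\tau)$. By analyticity this holds for all $k\in S$, so $\psi(0,\tau,k)\in\mathcal C$. We may therefore apply Lemma~\ref{reg} on the axis $x=0$ with $v(z)=Jm(1/z)$. The corresponding function $h$ is $r^*(1/z)=r^\sharp(z)$. Hence $T_*\ge\tau$.
\end{proof}

This uniqueness is a nonlinear effect. The linearized equation $u_{xt}=3u$ has the nonzero solution $\sum_{n\ge0}(3x)^nt^{n+1}/(n!(n+1)!)$, which vanishes at $t=0$.

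\section{Inverse problem}
In this section $T_*>0$, and $(x,t)$ ranges over a fixed rectangle $\Pi=[0,\ell]\times[0,\tau]$ with $\tau<T_*$. The boundary values of $r$ need not be continuous or decay. We therefore replace the RH problem by a $\db$-problem supported away from its contour.

\subsection{The $\db$-problem}
Apply Lemma~\ref{split} to $r$ with $\ell'>\ell$, and to $r^\sharp$ with $\tau'\in(\tau,T_*)$. Write the decompositions as $r=f_1+f_2$ and $r^\sharp=g_1+g_2$. Choose three smooth cut-off functions with values in $[0,1]$:
\begin{itemize}
\item $\chi=\chi(d(k))$, equal to $0$ for $d\le1$ and to $1$ for $d\ge2$;
\item $\eta=\eta(\arg k)$, equal to $1$ for $\arg k\le\pi/4$ and to $0$ for $\arg k\ge7\pi/24$;
\item $\rho=\rho(|k|)$, equal to $0$ for $|k|\le16$ and to $1$ for $|k|\ge17$.
\end{itemize}
Define
\[
R=\eta r+\rho(\chi-\eta)f_1+\big(\rho(\chi-\eta)g_1\big)^\sharp\quad\text{in }\Delta ,
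\]
and $R=r$ in the rest of $S$. Then $R$ is smooth and bounded, equals $r$ for $\arg k\le\pi/4$, and vanishes near each point of the ray $\arg k=\pi/3$. For large $k\in\Delta$,
\begin{equation}\label{Rinf}
R=\chi f_1+\eta f_2,\qquad R^\sharp=\chi g_1+\eta g_2 .
\end{equation}

Put $\theta(k)=kx+t/k$ and $\vartheta(k)=\theta(k)-\theta(k/\alpha)$. Then
\begin{equation}\label{phase}
\Re\vartheta=\sqrt3\,\big(x+t|k|^{-2}\big)\,d(k)\ \text{ in }\Delta,\qquad \theta(k)-\theta(\alpha k)=\vartheta(k/\beta).
\end{equation}
Let $V=e^{\vartheta}\db R$ in $\Delta$ and $V=0$ elsewhere, and set
\[
W(k)=V(k)-\beta^{-1}V^*(\beta k),\qquad (E_jn)(k)=\alpha^{-j}n(\alpha k).
\]
For $j\in\mathbb Z/3$, let $\mathcal N_j$ be the space of bounded continuous solutions on $\mathbb C\setminus\{0\}$ of
\begin{equation}\label{dbar}
\db n=W\,E_j^{-1}n+W^*E_jn .
\end{equation}
The following three symmetries are checked by substitution.
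\begin{itemize}
\item[(a)] If $n$ solves \eqref{dbar}, so does $n^*$.
\item[(b)] If $n$ solves \eqref{dbar}, then $k^{\pm1}n$ solves it with index $j\pm1$.
\item[(c)] The map $n\mapsto n^\sharp$ replaces $(R,x,t,j)$ by $(R^\sharp,t,x,-j)$.
\end{itemize}
By (c) and \eqref{Rinf}, each statement about $k=\infty$ below has a counterpart at $k=0$.

Write $E=E_j$. With a function $y$ on $\mathbb C\setminus\{0\}$ we associate
\[
\begin{aligned}
y_+&=y-r(k/\beta)Ey, &&0<\arg k<2\pi/3,\\
y_-&=y-r^*(\beta k)E^{-1}y, &&-2\pi/3<\arg k<0,\\
y_0&=y+r^*Ey+rE^{-1}y, &&k\in S .
\end{aligned}
\]
The functions $y_\pm$ play the role of the auxiliary eigenfunctions of \cite{WZ}. Identity \eqref{fe} gives $y_0=y_++rE^{-1}y_-$ in $\Delta$.

\begin{lemma}\label{struct}
For each $n\in\mathcal N_j$ there is a unique holomorphic function $y$ on $\mathbb C\setminus\{0\}$ such that
\begin{equation}\label{ny}
e^{-\theta}n=\begin{cases}
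y_0,&0\le\arg k\le\pi/4,\\
y_++R\,E^{-1}y_-,&\pi/4\le\arg k<\pi/3,\\
y-R(k/\beta)Ey,&\pi/3\le\arg k<2\pi/3,\\
y,&2\pi/3\le\arg k\le\pi,
\end{cases}
\end{equation}
and the same formulas hold in the lower half-plane with $(R,\beta,E,y_\pm)$ replaced by $(R^*,\beta^{-1},E^{-1},y_\mp)$. If $n^*=n$, then $y^*=y$. If $x=t=0$, then $y$ is bounded.
\end{lemma}
\begin{proof}
The formulas agree across the separating rays. Each expresses $e^{-\theta}n(k)$ as $y(k)$ plus bounded multiples of values of $y$ at points with larger $|\arg k|$. This triangular system determines a continuous function $y$, and it gives the last two claims.

For $|\arg k|>2\pi/3$, equation \eqref{dbar} says that $\db y=0$. For $\pi/3<|\arg k|<2\pi/3$, the derivatives of the cut-off terms in \eqref{ny} reproduce the right side of \eqref{dbar}, by \eqref{phase}. So $\db y=0$ there. The same holds in $S$, because $y_-=e^{-\theta}n$ at $k/\alpha$ whenever $\db R(k)\ne0$. Morera's theorem completes the proof.
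\end{proof}

\subsection{The Fredholm equation}
On the space $C_b$ of bounded continuous functions on $\mathbb C\setminus\{0\}$, define
\[
(\mathcal K_jn)(k)=\frac1\pi\iint\frac{(WE_j^{-1}n+W^*E_jn)(k')}{k-k'}\,dA(k').
\]
Let $\mathcal K_j^\varepsilon$ be the same integral taken over the annulus $\mathbb A_\varepsilon=\{\varepsilon\le|k'|\le1/\varepsilon\}$.

\begin{lemma}\label{fred}
The operator $\mathcal K_j$ is compact, and $\|\mathcal K_j-\mathcal K_j^\varepsilon\|\to0$ uniformly on $\Pi$. A function $n\in C_b$ belongs to $\mathcal N_j$ if and only if it is continuous on the Riemann sphere and $n=n(\infty)+\mathcal K_jn$. For every nonzero $n\in\mathcal N_j$ there are integers $p,p'\ge0$ and constants $c,c'\ne0$ such that
\begin{equation}\label{orders}
n\sim ck^{-p}\quad(k\to\infty),\qquad n\sim c'k^{p'}\quad(k\to0).
\end{equation}
\end{lemma}
\begin{proof}
For large $k$ we have $V=e^\vartheta f_1\db\chi+e^\vartheta f_2\db\eta$. By Lemma~\ref{split} and \eqref{phase}, the second term decays exponentially. The first is supported in the half-strip $1\le d\le2$, is square integrable there, and tends to zero. We estimate the part $|k-k'|\le1$ by the supremum norm and the rest by the Cauchy--Schwarz inequality. This gives, uniformly on $\Pi$,
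\begin{equation}\label{tail}
\sup_k\iint_{|k'|>K}\frac{|W(k')|}{|k-k'|}\,dA(k')\to0,\qquad K\to\infty .
\end{equation}
In the variables $z=1/\bar k$, $z'=1/\bar k'$, the integral over $|k'|<1/K$ has the same form, with the kernel $|z|/(|z'||z-z'|)\le|z-z'|^{-1}+|z'|^{-1}$. By (c), it also tends to zero. Hence $\mathcal K_j^\varepsilon\to\mathcal K_j$.

Each $\mathcal K^\varepsilon_j$ is compact and maps into functions continuous on the sphere and vanishing at infinity. The same is therefore true of $\mathcal K_j$. The integral equation follows from Liouville's theorem. In particular, $\dim\mathcal N_j<\infty$.

Suppose that $n\in\mathcal N_j$ and $n(\infty)=0$. Write $n=h+\mathcal K'n$, where $\mathcal K'$ is the part of the integral over $|k'|>K$. Then $h=O(1/(1+|k|))$. We have
\[
\frac{1+|k|}{(1+|k'|)\,|k-k'|}\le\frac1{|k-k'|}+\frac1{|k'|}.
\]
So \eqref{tail} shows that, for large $K$, $\mathcal K'$ is a contraction both in $C_b$ and in the norm $\sup(1+|k|)|n|$. Hence $kn$ is bounded, and $kn\in\mathcal N_{j+1}$ by (b).

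We repeat this step while the value at infinity is zero. If $n\ne0$, the process must stop, since otherwise $\mathcal N_j$ would contain all the functions $k^{3i}n$. This proves the first relation in \eqref{orders}. The second follows by (c).
\end{proof}

\subsection{Vanishing lemma}
\begin{lemma}\label{van}
If $n\in\mathcal N_j$ is nonzero and $n^*=n$, then $n(0)\neq0$ and $n(\infty)\ne0$.
\end{lemma}
\begin{proof}
By \eqref{orders}, the winding number of $n$ along $\partial\mathbb A_\varepsilon$ is $-(p+p')$ for small $\varepsilon$. We show that it is nonnegative.

The function $n$ is holomorphic outside the four sectors $\pi/4\le\pm\arg k\le\pi/3$ and $7\pi/12\le\pm\arg k\le2\pi/3$. Enlarge each of them slightly, so that its sides contain no zeros of $n$. The complementary sectors contribute nonnegative winding numbers. Since $n^*=n$, it remains to consider the two sectors in the upper half-plane.

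\emph{Step 1: holomorphic functions in the first sector.} Let $Z$ be the enlarged sector containing the ray $\arg k=\pi/3$. With $y$ from Lemma~\ref{struct}, put
\[
F=e^{\theta}y_+,\qquad G=e^{\theta(k/\alpha)}E^{-1}y_-,\qquad F_0=F+re^\vartheta G,\qquad \kappa=re^\vartheta G/F .
\]
The functions $F,G$ are holomorphic in $Z$, and $F_0$ is holomorphic in $Z\cap S$. By \eqref{ny}, $n=F+Re^\vartheta G$ in $Z\cap S$ and $n=F$ in $Z\setminus S$. In $Z\cap S$ we have $G=E^{-1}n$, so $|G|/|n|\to1$ at $0$ and $\infty$.

On the ray $\arg k=\pi/3$ we have $k/\alpha=\bar k$. Since $y_-=y_+^*$, it follows that $|G|=|F|$ there. Thus $G/F$ is holomorphic near the ray and unimodular on it. As $|r|\le1$ in $\Delta$,
\begin{equation}\label{kap}
\limsup|\kappa|\le1\quad\text{at every point of the ray }\arg k=\pi/3 .
\end{equation}

\emph{Step 2: behavior at the two ends.} Let $d_0\ge2$ and let $k\in Z\cap S$ be large. By \eqref{Rinf}, \eqref{phase} and Lemma~\ref{split}, there is $c_0>0$ such that
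\[
\begin{aligned}
F_0-n&=(1-\eta)f_2e^\vartheta G=O(e^{-c_0d_0})\,G &&\text{for } d\ge d_0,\\
n-F&=\chi f_1e^\vartheta G=o(1)\,G&&\text{for } d\le d_0,\\
re^\vartheta&=o(1)+O(e^{-c_0d_0})&&\text{for } d=d_0 .
\end{aligned}
\]
The constants in the $O$-terms do not depend on $d_0$. The corresponding estimates hold near $0$.

Fix $d_0$ large. Choose a smooth curve $\Gamma$ from $0$ to $\infty$ in the interior of $Z\cap S$ which meets each circle $|k|=\mathrm{const}$ once and avoids the zeros of $F$ and $F_0$. We require it to coincide with $d(k)=d_0$ near $\infty$ and with $d(1/\bar k)=d_0$ near $0$. Near both ends we then have:
\begin{itemize}
\item $|F_0/n-1|\le1/4$ on the side of $\Gamma$ with smaller argument;
\item $F/n\to1$ on the other side;
\item $|\kappa|\le1/4$ on $\Gamma$.
\end{itemize}
Between $\Gamma$ and the ray $\arg k=\pi/3$, the function $\kappa$ is holomorphic and bounded near both ends. By \eqref{kap} and the Phragm\'en--Lindel\"of principle in a half-strip, $\limsup|\kappa|\le1$ as $k\to0,\infty$ in this region.

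\emph{Step 3: counting zeros.} For $s\in(0,1)$, let $F_s=F+sre^\vartheta G=F(1+s\kappa)$. We make three choices, in this order.

First, choose $s$ so close to $1$ that $\Re(F_s/F_0)>0$ on $\Gamma$. Near the ends this holds for every $s$, and on the remaining compact arc it follows by continuity.

Second, choose $\varepsilon$ so small that, on $\partial\mathbb A_\varepsilon$, the quotients $F_0/n$, $F_s/n$ and $F/n$ have positive real parts on their respective arcs. These arcs lie before $\Gamma$, between $\Gamma$ and the ray, and beyond $\Gamma$. This is possible by Step 2.

Third, use \eqref{kap} to choose $\delta>0$ so small that the segment $\Gamma'=\{\arg k=\pi/3-\delta\}\cap\mathbb A_\varepsilon$ lies beyond $\Gamma$, and $F\ne0$, $s|\kappa|<1$ on it.

The curves $\Gamma$ and $\Gamma'$ cut $Z\cap\mathbb A_\varepsilon$ into three pieces. In order of increasing argument, we place on them the holomorphic functions $F_0$, $F_s$ and $F$. On each cut, the quotient of the two adjacent functions has positive real part. On the outer boundary, the quotient by $n$ has positive real part, and it equals $1$ on the two radial sides.

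Now add the argument principles for the three pieces. The result is the winding number of $n$ along $\partial(Z\cap\mathbb A_\varepsilon)$, plus one correction at each endpoint of a cut. Each correction is the sum of the principal arguments of three numbers with positive real parts and product $1$, so it is zero. The winding number of $n$ is therefore the total number of zeros of $F_0$, $F_s$ and $F$ in their pieces, and it is nonnegative.

\emph{Step 4: the second sector.} Near the ray $\arg k=2\pi/3$, take $F=e^\theta y$ and $G=-e^{\theta(\alpha k)}Ey$, and evaluate $r,R,\vartheta$ at $k/\beta$. On this ray $\alpha k=\bar k$, so again $|G|=|F|$. Steps 1--3 apply after rotation by $\beta$. Hence $p+p'\le0$, and $p=p'=0$.
\end{proof}

If $n=\mathcal K_jn$, then $n+n^*$ and $i(n-n^*)$ belong to $\mathcal N_j$ and vanish at infinity. Both are zero by Lemma~\ref{van}. By the Fredholm alternative, the equation
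\begin{equation}\label{FE}
n_j=1+\mathcal K_jn_j
\end{equation}
has a unique solution $n_j(k;x,t)$ at every point of $\Pi$. By uniqueness $n_j^*=n_j$, so $n_j(0;x,t)$ is real and nonzero.

\subsection{Reconstruction of the potential}
\begin{theorem}\label{main}
Let $u_0\in H^1_{\loc}[0,\infty)$ be real with $u_0(0)=0$. Define $r$ by \eqref{r} and $T_*\in[0,\infty]$ by \eqref{life}. For $0<T\le\infty$, problem \eqref{tz} has a solution on $[0,\infty)\times[0,T)$ if and only if $T\le T_*$. The solution is unique. On every rectangle $[0,\ell]\times[0,\tau]$ with $\tau<T_*$, equation \eqref{FE} is uniquely solvable and
\begin{equation}\label{rec}
u(x,t)=\log n_2(0;x,t).
\end{equation}
\end{theorem}
\begin{proof}
Necessity and uniqueness are contained in Theorem~\ref{uniq}. It remains to construct the solution.

\emph{Step 1: the value at the origin.} At $x=t=0$, the function $y$ associated with $n_j$ is bounded and holomorphic, hence constant. It equals $n_j$ on the negative axis, so $y=1$. By \eqref{ny} and \eqref{r},
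\begin{equation}\label{origin}
n_j(0;0,0)=1,\qquad n_j(k;0,0)=m_j(k)\quad(k>0).
\end{equation}
By Lemma~\ref{fred}, $\mathcal K_j$ is norm continuous on $\Pi$. Therefore $n_j(0;x,t)>0$, and we may put $q_j=\log n_j(0)$.

\emph{Step 2: dressing.} For small $\varepsilon$, the operators $I-\mathcal K_j^\varepsilon$ are invertible on $\Pi$. The functions $n_j^\varepsilon=(I-\mathcal K_j^\varepsilon)^{-1}1$ converge to $n_j$, uniformly in $(k,x,t)$. They satisfy $(n_j^\varepsilon)^*=n_j^\varepsilon$, are smooth in $(x,t)$, and are holomorphic near $k=0,\infty$. Every bounded solution of the truncated equation \eqref{dbar} is a multiple of $n_j^\varepsilon$. In Steps 2 and 3 we work with these functions and with $q_j^\varepsilon=\log n_j^\varepsilon(0)$, omitting $\varepsilon$.

The $\db$-equation for $\psi_j=e^{-\theta}n_j$ has coefficients independent of $x$ and $t$. Together with (b), this shows that
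\[
\partial_xn_j-k(n_j-n_{j-1}),\qquad \partial_tn_j-k^{-1}\big(n_j-e^{q_j-q_{j+1}}n_{j+1}\big)
\]
solve the equation with index $j$. Both are bounded. The second vanishes at infinity, so it is zero. Evaluation at $k=0$ shows that the first equals $q_{j,x}n_j$. Thus $\psi$ solves \eqref{lax}, and cross differentiation gives the differential equations in \eqref{toda}.

The matrix $M$ with rows $(n_j,E_jn_j,E_j^{-1}n_j)$ satisfies $\db M=M\Omega$, where $\Omega$ has zero diagonal. Its determinant is bounded and holomorphic, hence constant. Comparing its values at $0$ and $\infty$ gives $\sum q_j=0$.

\emph{Step 3: uniform bounds.} Evaluating the first expression of Step 2 at infinity, we get
\[
q_{j,x}=c_{j-1}-c_j,\qquad c_j=\frac1\pi\iint_{\mathbb A_\varepsilon}\big(WE_j^{-1}n_j+W^*E_jn_j\big)\,dA .
\]
We claim that $c_j(\cdot,t)$ is bounded in $L^2(0,\ell)$, uniformly in $\varepsilon$ and $t$. Near infinity, $W$ and $W^*$ are supported, up to exponentially small terms, in four rotated or reflected copies of the half-strip $1\le d\le2$. The rest of $W$ and $W^*$ is integrable and gives a bounded contribution.

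On the half-strips, write $n_j=1+(n_j-1)$. On a line $d=\mathrm{const}$ we have
\[
e^\vartheta=e^{\sqrt3\,xd}\,e^{i\sqrt3\,x\Re(k/\beta)}\,e^{(1-\alpha)t/k}.
\]
So the contribution of $1$ is bounded in $L^2(0,\ell)$ by Plancherel's theorem and Lemma~\ref{split}(ii).

The function $n_j-1$ is the Cauchy transform of $\db n_j$. Up to a term $O(1/|k|)$, it is a superposition of Cauchy integrals of $L^2$ densities on lines. Such integrals belong to the Hardy spaces $H^2$ of the two half-planes, and hence are bounded in $L^2$ on every line \cite[Ch.~II]{Gar}. Thus $E_j^{\pm1}(n_j-1)$ is bounded in $L^2$ on the half-strips. Its contribution is bounded by the Cauchy--Schwarz inequality, which proves the claim.

By (c), the same argument applies to $n_j^\sharp/n_j(0)$, whose value at $0$ is $e^{-q_j}$. It bounds $q_{j,t}(x,\cdot)$ in $L^2(0,\tau)$.

\emph{Step 4: passage to the limit.} As $\varepsilon\to0$, the functions $q^\varepsilon$ converge uniformly, and their derivatives converge weakly in $L^2$ on horizontal and vertical lines. Hence $q$ is a solution of \eqref{toda} on $\Pi$. For $k>0$, the vector $\psi=e^{-\theta}(n_1,n_2,n_3)^T$ solves \eqref{lax}. By \eqref{origin} and the boundedness of $n_j$,
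\[
q(0,0)=0,\qquad\psi(0,0,k)=m(k),\qquad |\psi(x,t,k)|\le Ce^{-kx-t/k}.
\]

The Weyl solution of $u_0$ also starts from $m(k)$, and it is $O(e^{-\ell k})$ at $x=\ell$ by \eqref{dec}. Lemma~\ref{BM} on the axis $t=0$ gives $q(x,0)=(-u_0,u_0,0)$. On the axis $x=0$, the same lemma applied to \eqref{vert} shows that $q(0,t)$ does not depend on the choice of $\Pi$ or $R$.

By Lemma~\ref{goursat}(i), the solutions on different rectangles agree. They define a solution of \eqref{toda} on $[0,\infty)\times[0,T_*)$. By Theorem~\ref{uniq} it has the form $(-u,u,0)$, which proves existence and \eqref{rec}.
\end{proof}

\section{Explicit lifespans}
Theorem~\ref{main} also settles the problem on the whole line. Let $u_0\in H^1_{\loc}(\mathbb R)$ be real and let $a\in\mathbb R$. Choose $\tilde u_0\in H^1_{\loc}[a-1,\infty)$ which vanishes at $a-1$ and equals $u_0$ on $[a,\infty)$. By Lemma~\ref{goursat}, a solution on $[a,\infty)\times[0,T)$ extends uniquely to the left, for either datum.

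Hence \eqref{tz} is solvable on $\mathbb R\times[0,T)$ if and only if $T\le T_*(\tilde u_0)$, where $a-1$ is taken as the origin. The solution is unique, and \eqref{rec} represents it for $x\ge a$. In particular, the lifespan depends only on the restriction of $u_0$ to any right half-line. Below we again take $u_0(0)=0$, and we write $\mathcal V(u)=e^u+\frac12e^{-2u}-\frac32\ge0$.

\medskip\noindent(1) \emph{Decaying data.} Suppose that $\int_0^\infty\mathcal V(u_0)\,dx<\infty$, as is the case for $u_0\in H^1(0,\infty)$. Lemma~\ref{goursat}(iii) gives a global solution, so $T_*=\infty$. This is the only solution, and \eqref{rec} holds for all $t\geq0$. No size restriction, constraint or later-time decay has to be assumed.

\medskip\noindent(2) \emph{Eventually periodic data.} Suppose that $u_0$ has period $p$ on $[a,\infty)$. Then
\[
T_*=\begin{cases}\infty,&\text{if }\int_a^{a+p}\big(e^{u_0}-e^{-2u_0}\big)dx=0,\\ 0,&\text{otherwise.}\end{cases}
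\]
To see this, write \eqref{string} as $\phi'=-kA(x)\phi$. Its transfer matrix from $a+p$ to $a$ is entire and equals $I+k\bar A+O(k^2)$, where $\bar A=\int_a^{a+p}A$ has simple eigenvalues. For $k>0$, the Perron eigenvector of the transfer matrix generates the nonnegative solution. Thus $m$ extends holomorphically to $k=0$, and $m(0)$ is the Perron eigenvector of $\bar A$.

It follows that $r(\beta/\xi)=r(0)+O(1/\xi)$, and $r(0)=0$ exactly when $\int_a^{a+p}e^{u_0}=\int_a^{a+p}e^{-2u_0}$. If $r(0)=0$, then $\mathcal A\in L^2(\mathbb R)$. Otherwise $\mathcal A$ differs from an $L^2$ function by a nonzero multiple of $(t-i0)^{-1}$. In particular, a datum equal to a nonzero constant on a right half-line admits no solution for any positive time.

\medskip\noindent(3) \emph{Finite lifespans.} Every $T\in(0,\infty)$ occurs as a lifespan. Let $g(t)=-\frac12\log(1-t/T)$, so that $\int_0^T\mathcal V(g)\,dt<\infty$. Lemma~\ref{goursat}(iii), with $x$ and $t$ interchanged, gives a solution on $[0,\infty)\times[0,T)$ with $u(0,t)=g(t)$. Its initial value satisfies $u_0'\in L^2(0,\infty)$. Since $g$ blows up at $T$, uniqueness gives $T_*=T$.

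\appendix
\section*{Appendix}
\section{The Goursat problem}
\begin{lemma}\label{goursat}
\begin{itemize}
\item[(i)] A solution of \eqref{toda} on a rectangle is determined by its values on two adjacent sides.
\item[(ii)] Let $u_0\in H^1(b,a)$ and $g\in H^1(0,\tau)$ with $g(0)=u_0(a)$. Then \eqref{tz} has a solution on $[b,a]\times[0,\tau]$ with $u(a,t)=g(t)$.
\item[(iii)] Let $u_0\in H^1_{\loc}[0,a)$, where $a\le\infty$, and suppose that $\mathcal E=\int_0^a\mathcal V(u_0)\,dx<\infty$. Then \eqref{tz} has a solution on $[0,a)\times[0,\infty)$ with $\int_0^\infty u_t^2\,dt\le2\mathcal E$ for every $x$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows from Gronwall's inequality for the integral equation.

For (ii), the contraction principle gives a solution on $[a-\delta,a]\times[0,\tau]$, where $\delta$ depends only on $\tau$ and on the supremum norms of the data. Integrating $\partial_x(u_t^2/2)=\partial_t\mathcal V(u)$, we get
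\[
\frac12\int_0^tu_t(x,s)^2ds+\int_x^a\mathcal V(u(y,t))\,dy=\frac12\int_0^tg'(s)^2ds+\int_x^a\mathcal V(u_0)\,dy .
\]
Since $\mathcal V\ge0$, this bounds $|u(x,t)-u_0(x)|$ uniformly. The solution therefore extends to $x=b$.

For (iii), apply (ii) on $[0,a']$ with $a'<a$, any $\tau$, and $g\equiv u_0(a')$. The identity gives $\int u_t^2\,dt\le2\mathcal E$. So $u-u_0$ is locally bounded and H\"older continuous in $t$, uniformly in $a'$. By \eqref{int} it is also locally Lipschitz in $x$, uniformly in $a'$. The Arzel\`a--Ascoli theorem yields the required solution as $a'\to a$.
\end{proof}

\end{document}
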